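\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Rates for a Prion Equation with Polymer Joining]
{Global Solutions to a Prion Equation with Polymer Joining:\\ the Optimal Range of Reaction Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
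\keywords{Prions, polymer joining, classical and weak solutions, gelation, critical mass.}

\begin{abstract}
We study a prion equation with joining rate $K(y^\alpha z^\rho+y^\rho z^\alpha)$, $0\le\alpha\le\rho\le1$, and splitting rate $By^\zeta$. With $\theta=\alpha+\rho$, we prove that global monomer preserving solutions exist for all initial values if and only if $\theta\le1$, or $\zeta>\theta-1$, or $\zeta=\theta-1$ and $\rho<1$. In particular, there is no critical mass in the borderline case unless $\rho=1$. For $\alpha=\rho=\zeta=1$ we determine the critical mass for every self-similar daughter distribution. In the whole range, regular initial values yield global classical solutions, and these are unique among all weak solutions. The existence results require only growth conditions on the rates.
\end{abstract}

\maketitle

\section{Introduction}

In the model of nucleated polymerization proposed in \cite{GvDWW}, infectious prions are polymers that lengthen by attaching monomers, split into two pieces, and join in pairs. Pieces below a critical size $y_0>0$ dissolve into monomers. Put $Y:=(y_0,\infty)$ and $\la\vp,u\ra:=\int_Y\vp u\,\rd y$. The number $v(t)$ of monomers and the size distribution $u(t,y)$ of polymers satisfy
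\begin{align}
v'&=\lambda-\gamma v-V\la\tau,u\ra+\la g,u\ra\,,\label{eqv}\\
\partial_tu+V\partial_y(\tau u)&=L[u]+Q[u,u]\label{equ}
\end{align}
for $t>0$ and $y\in Y$, together with
\begin{equation}\label{data}
u(t,y_0)=0\,,\qquad v(0)=v^0\,,\qquad u(0)=u^0\,.
\end{equation}
Here
$$
V(t):=\frac{v(t)}{1+\nu\la y,u(t)\ra}\,,\qquad g(y):=2\beta(y)\int_0^{y_0}z\kappa(z,y)\,\rd z\,,
$$
and the reaction terms are
$$
L[u]:=L^+[u]-(\mu+\beta)u\,,\qquad Q[u,w]:=Q^+[u,w]-uN[w]-wN[u]
$$
with
\begin{gather*}
L^+[u](y):=2\int_y^\infty\beta(z)\kappa(y,z)u(z)\,\rd z\,,\qquad N[w](y):=\int_Y\eta(y,z)w(z)\,\rd z\,,\\
Q^+[u,w](y):=\mathbf 1_{[y>2y_0]}\int_{y_0}^{y-y_0}\eta(y-z,z)u(y-z)w(z)\,\rd z\,.
\end{gather*}
The constants $\lambda$ and $\nu$ describe monomer production and saturation, $\gamma$ and $\mu$ are degradation rates, and $\tau$, $\beta$, $\eta$ are the rates of polymerization, splitting, and joining. The sizes of the pieces of a $y$-polymer have the probability density $\kappa(\cdot,y)$. The guiding example is
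\begin{equation}\label{power}
\eta(y,z)=K(y^\alpha z^\rho+y^\rho z^\alpha)\,,\qquad\beta(y)=By^\zeta\,,\qquad\kappa(z,y)=\frac1yk_0\Big(\frac zy\Big)\,,
\end{equation}
where $K,B>0$, $0\le\alpha\le\rho\le1$, and $k_0$ is a probability density on $(0,1)$ with $k_0(x)=k_0(1-x)$. We write $\theta:=\alpha+\rho$ and refer to $\la y,u\ra$ as the mass of $u$.

For $\eta\equiv0$ the solvability of \eqref{eqv}-\eqref{data} was studied in \cite{LW07,SW06,W}. Leis and Walker \cite{LW1} included polymer joining. They obtained unique global classical solutions for bounded rates and, under additional conditions on $\kappa$, global monomer preserving weak solutions for $\theta\le1$. Their theorem also addresses the range $\zeta>\theta-1>0$.\footnote{For that range \cite[(2.19)]{LW1} requires $2\int_{y_0}^yz\kappa(z,y)\,\rd z\le ay$ on $Y$ with $a<1$. This cannot hold for large $y$, as the left-hand side is at least $y-2y_0$. The argument there uses only the corresponding bound for the second moment of $\kappa$, which is true for \eqref{power}. We therefore regard this range as known.} Uniqueness of weak solutions was shown in \cite{LW2} under conditions on the derivatives of the rates. For a prescribed growth velocity and joining dominated by splitting, classical solutions were constructed in \cite{BL}.

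The obstacle to global monomer preserving solutions is gelation, that is, loss of mass to infinite size. For the coagulation-fragmentation equation with $\theta>1$, gelation is absent if $\zeta>\theta-1$ and occurs for suitable data if $\zeta<\theta-1$, see \cite{dC,ELMP,EMP}. On the borderline $\zeta=\theta-1$ mass has been expected to be conserved for small data and lost for large data, see \cite{ELMP,EMP,VZ} and the discussion in \cite{TV}. Lauren\c cot \cite{L} proved conservation for small data. For $\alpha=\rho=\zeta=1$ and $k_0\equiv1$, Tran and Van \cite{TV} reached half of the threshold predicted in \cite{VZ}, and Van \cite{Van} recently reached the threshold itself. Both articles rely on a closed equation for the Bernstein transform. We know of no result for large data on the borderline when $\rho<1$, for either equation.

In this article we find the exact range of exponents for \eqref{eqv}-\eqref{data}. The main point is that the expected dichotomy fails for $\rho<1$: borderline splitting, however small $B$ is, prevents gelation for arbitrarily large mass. The proof uses the functional
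\begin{equation}\label{Zfun}
\int_0^\infty\frac{e^{pU(x)}-1}{p}\,x^{\sigma-1}\,\rd x\,,\qquad U(x):=\int_x^\infty yu(y)\,\rd y\,,
\end{equation}
where $u$ is extended by zero. It is comparable to the moment of order $1+\sigma$. Unlike that moment, it is dissipated at large sizes whatever the mass, once $p$ is large enough. We also identify the critical mass for $\alpha=\rho=\zeta=1$ and every $k_0$, remove the auxiliary conditions on $\kappa$ from \cite{LW1}, and extend global classical well-posedness from bounded rates to the whole range.

\section{Main Results}

The following assumptions are in force everywhere. We let $\lambda,\gamma,\nu\ge0$, and $\mu,\beta,\kappa,\eta$ are non-negative measurable functions. The rates $\mu$ and $\beta$ are bounded on bounded sets, and
\begin{equation}\label{kappa}
\kappa(z,y)=\kappa(y-z,y)\,,\qquad\int_0^y\kappa(z,y)\,\rd z=1\,,\qquad 2\int_0^yz\kappa(z,y)\,\rd z=y\,,
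\end{equation}
where the last identity follows from the first two. There are $\tau_0,\tau_*,K>0$ and $0\le\alpha\le\rho\le1$ such that
\begin{gather}
\tau\in C([y_0,\infty))\,,\qquad\tau_0\le\tau(y)\le\tau_*y\,,\label{tau}\\
\eta(y,z)=\eta(z,y)\le K(y^\alpha z^\rho+y^\rho z^\alpha)\,.\label{eta}
\end{gather}
In particular, $\eta(y,z)\le2Ky^\rho z^\alpha$ for $z\le y$. We write $X_k:=L_1(Y,y^k\rd y)$ with norm $\|\cdot\|_k$ and positive cone $X_k^+$, and $G[u]:=L[u]+Q[u,u]$. Whenever the integrals converge absolutely,
\begin{equation}\label{test}
\begin{split}
\la\vp,L[u]\ra&=-\la\mu\vp+D\vp,u\ra\,,\\
\la\vp,Q[u,w]\ra&=\int_Y\int_Y\tilde\vp(y,z)\eta(y,z)u(y)w(z)\,\rd z\,\rd y\,,
\end{split}
\end{equation}
where $\tilde\vp(y,z):=\vp(y+z)-\vp(y)-\vp(z)$ and
$$
D\vp(y):=\beta(y)\Big(\vp(y)-2\int_{y_0}^y\vp(z)\kappa(z,y)\,\rd z\Big)\,.
$$
For $\vp(y)=y$ we have $\tilde\vp=0$ and $D\vp=g$.

\subsection{Weak Solutions}

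\begin{definition}\label{D1}
Let $v^0>0$ and $u^0\in X_1^+$. A (monomer preserving) global weak solution to \eqref{eqv}-\eqref{data} consists of a continuous function $v:\R^+\to\R^+$ and a measurable, locally bounded function $u:\R^+\to X_1^+$ such that, for all $t\ge0$ and $R>y_0$,
\begin{itemize}
\item[(i)] $(y\mu+g)u\in L_1((0,t)\times Y)$ and $L^+[u]\in L_1((0,t)\times(y_0,R))$,
\item[(ii)] $v$ solves \eqref{eqv} in integrated form with $v(0)=v^0$,
\item[(iii)] for each Lipschitz function $\vp$ on $[y_0,\infty)$ with bounded support,
\begin{equation}\label{weak}
\la\vp,u(t)\ra=\la\vp,u^0\ra+\int_0^t\big(V\la\tau\vp',u\ra+\la\vp,G[u]\ra\big)\,\rd t'\,,
\end{equation}
\item[(iv)] the monomers are balanced, that is,
\begin{equation}\label{balance}
v(t)+\|u(t)\|_1=v^0+\|u^0\|_1+\int_0^t\big(\lambda-\gamma v-\la y\mu,u\ra\big)\,\rd t'\,.
\end{equation}
\end{itemize}
Weak solutions on $[0,T]$ are defined in the same way.
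\end{definition}

This class contains the solutions of \cite[Definition~2.2]{LW1}. We compare the two notions after Lemma~\ref{Lbasic}.

We measure the strength of splitting by
$$
b(y):=\beta(y)\int_0^{y/2}\frac zy\,\kappa(z,y)\,\rd z\,,\qquad b_\infty:=\essliminf_{y\to\infty}\frac{b(y)}{y^{\theta-1}}\in[0,\infty]\,.
$$
For \eqref{power}, $b$ is a positive multiple of $\beta$. With $\gamma_0:=\min\{\gamma,\essinf\mu\}$, the balance law bounds $v+\|u\|_1$ by
$$
\bar m:=\max\{v^0+\|u^0\|_1\,,\,\lambda/\gamma_0\}\in(0,\infty]\qquad(\text{where }0/0:=0)\,.
$$
We consider four situations:
\begin{itemize}
\item[(H1)] $\theta\le1$;
\item[(H2)] $\theta>1$, $\rho<1$, and $b_\infty>0$;
\item[(H3)] $\theta>1$, $\rho=1$, and $\alpha b_\infty\ge6K\bar m$;
\item[(H4)] $\alpha=\rho=1$, and
$$
\essliminf_{y\to\infty}\frac{\beta(y)}y\ge2K\bar m\,,\qquad\lim_{\ve\to0}\,\esssup_{y\in Y}\int_0^{\ve y}\kappa(z,y)\,\rd z=0\,.
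$$
\end{itemize}
Conditions (H1) and (H2) do not restrict the initial values, and neither does (H3) if $b_\infty=\infty$.

\begin{theorem}\label{Tweak}
Let $v^0>0$ and $u^0\in X_1^+$, and suppose one of {\rm(H1)-(H4)}. Then \eqref{eqv}-\eqref{data} has a global weak solution with $u\in C(\R^+,X_1)$ and the following properties. If $u^0\in X_k$ for some $k>1$, then $u\in L_{\infty,\mathrm{loc}}(\R^+,X_k)$ and $bu\in L_{1,\mathrm{loc}}(\R^+,X_k)$. If $\theta>1$, then $u\in L_{\infty,\mathrm{loc}}((0,\infty),X_k)$ for all $k>1$.
\end{theorem}

In contrast to \cite[Theorem~2.3]{LW1}, we need neither the uniform integrability condition \cite[(2.15)]{LW1} nor the lower bound \cite[(2.16)]{LW1} on $\kappa$, and $\eta$ need not be continuous.

\subsection{Uniqueness and Classical Solutions}

\begin{theorem}\label{Tclass}
Let $v^0>0$ and $u^0\in X_1^+$.

{\rm(a)} If a global weak solution satisfies $\la y\beta+y^{1+\rho},u\ra\in L_{1,\mathrm{loc}}(\R^+)$, then there is no other global weak solution with the same initial values.

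{\rm(b)} Suppose one of {\rm(H1)-(H4)}, and let $\mu(y)+\beta(y)\le Cy^r$ for some $C>0$ and $r\ge\rho$. If $u^0\in X_{1+r}$, then there is exactly one global weak solution. If
$$
u^0\in X_{1+\rho+r}\,,\qquad\partial_y(\tau u^0)\in X_{1+\rho}\,,\qquad u^0(y_0)=0\,,
$$
then this solution is classical, that is, it satisfies \eqref{eqv}-\eqref{data} with
$$
v\in C^1(\R^+)\,,\qquad u\in C^1(\R^+,X_1)\,,\qquad\partial_y(\tau u)\in C(\R^+,X_1)\,.
$$
\end{theorem}

The case $r=\rho=0$ contains \cite[Theorem~2.1]{LW1}, without differentiability of $\eta$ or $\tau$. For \eqref{power} with $\zeta\ge\rho$, part (a) shows that the solution of Theorem~\ref{Tweak} is unique as soon as $u^0\in X_k$ for some $k>1$.

\subsection{Optimality}

\begin{theorem}\label{Tgel}
Let $\theta>1$, let $\mu$ be bounded, and suppose that
$$
\eta(y,z)\ge K_0(y^\alpha z^\rho+y^\rho z^\alpha)\,,\qquad\beta(y)\le By^\zeta
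$$
with $K_0,B>0$. Let $v^0,m,T>0$ and assume that either
\begin{itemize}
\item[(a)] $\zeta<\theta-1$, or
\item[(b)] $\zeta=\theta-1$, $\rho=1$, and $m>m^*$, where $m^*:=B/(\alpha K_0)$ if $\alpha<1$ and $m^*:=B/(2K_0)$ if $\alpha=1$.
\end{itemize}
Then there is $R>y_0$ such that no weak solution on $[0,T]$ exists if $u^0\in X_1^+$ has mass $m$ and vanishes on $(y_0,R)$.
\end{theorem}

For the rates \eqref{power} we have $b_\infty=\infty$ if $\zeta>\theta-1$ and $b_\infty>0$ if $\zeta=\theta-1$, and $\kappa$ satisfies the condition in (H4). The three theorems thus give the following classification.

\begin{corollary}\label{C1}
Let the rates be given by \eqref{power} with $\zeta\in\R$, and let $\mu$ be bounded.

{\rm(a)} A global weak solution exists for all $v^0>0$ and $u^0\in X_1^+$ if and only if
$$
\theta\le1\,,\qquad\text{or}\qquad\zeta>\theta-1\,,\qquad\text{or}\qquad\zeta=\theta-1\ \text{ and }\ \rho<1\,.
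$$
The same condition characterizes the existence of a global monomer preserving classical solution for all $v^0>0$ and $u^0\ge0$ with $\tau u^0\in C_c^\infty(Y)$.

{\rm(b)} Let $\alpha=\rho=\zeta=1$ and $\lambda=0$. A global weak solution exists for all initial values with $v^0+\|u^0\|_1\le m$ if and only if $m\le B/(2K)$.
\end{corollary}

Two questions are not settled here. For $\rho=1$ and $0<\zeta=\alpha<1$ we bound the critical mass from both sides but do not find its value. We also do not prove uniqueness for general data in $X_1$; see \cite{LW2} for a class of rates for which this is known.

\section{Proof of Theorem~\ref{Tweak}}

We follow the weak compactness method of Stewart \cite{St}, as do \cite{ELMP,LW07,LW1}. The new ingredients are Proposition~\ref{Pkey} and the proof of Proposition~\ref{Pcomp}.

\subsection{Preliminaries}

Let $\Theta(y):=\int_{y_0}^y\rd z/\tau(z)$, and let $\W(s)f$ be the density obtained by transporting $f$ along $\dot y=\tau(y)$ for a time $s$. Under $f\mapsto(\tau f)\circ\Theta^{-1}$ this becomes the right shift on $(0,\infty)$. Hence, as in \cite{W}, $\W$ is a positive strongly continuous semigroup on each $X_k$, $k\ge0$, with $\|\W(s)\|\le e^{k\tau_*s}$. Its generator is $-A$, where $Af=\partial_y(\tau f)$ is defined for those $f\in X_k$ with $\partial_y(\tau f)\in X_k$ and $f(y_0)=0$.

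If $f(0)$ and $F$ are integrable on bounded subsets of $Y$ and $(0,S)\times Y$, respectively, we write $\dot f+Af=F$ to mean that
\begin{equation}\label{mild}
f(s)=\W(s)f(0)+\int_0^s\W(s-s')F(s')\,\rd s'\,,\qquad0\le s\le S\,.
\end{equation}
Since transport is to the right, this makes sense in $L_1(y_0,R)$ for every $R$. In the variable $\Theta(y)$ one sees that \eqref{mild} is equivalent to the integrated form of $\frac{\rd}{\rd s}\la\vp,f\ra=\la\tau\vp',f\ra+\la\vp,F\ra$ for all $\vp$ as in Definition~\ref{D1}.

\begin{lemma}\label{Ltrans}
Let $\dot f+Af=F$.

{\rm(a)} For a constant $\Lambda\ge0$, $w:=(f-\Lambda/\tau)_+$ satisfies $\dot w+Aw=\mathbf1_{[w>0]}F$. Likewise, $w:=|f|$ satisfies $\dot w+Aw=\mathrm{sign}(f)F$.

{\rm(b)} If $F\ge-cf$ on $(y_0,R)$, then $f(s)\ge e^{-cs}\W(s)f(0)$ on $(y_0,R)$.

{\rm(c)} If $f$ is bounded in $X_k^+$ and $F\le F_1\in L_1((0,S),X_k)$, then
$$
\|f(s)\|_k\le\|f(0)\|_k+\int_0^s\big(k\tau_*\|f\|_k+\la y^k,F_1\ra\big)\,\rd s'\,.
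$$
\end{lemma}

\begin{proof}
Along almost every characteristic, $\tau f$ is absolutely continuous with derivative $\tau F$. It starts from zero on characteristics entering through $y_0$. This gives (a) and (b). For (c), test with $y^k(1-y/R)_+$ and let $R\to\infty$.
\end{proof}

Given $T>0$, put
\begin{gather*}
M_T:=\min\{\bar m\,,\,v^0+\|u^0\|_1+\lambda T\}\,,\\
v_T:=v^0e^{-(\gamma+\tau_*M_T)T}\,,\qquad M:=M_T-v_T\,.
\end{gather*}
For any weak solution, \eqref{balance} and \eqref{eqv} imply
\begin{equation}\label{apriori}
v_T\le v(t)\le M_T\,,\qquad\|u(t)\|_1\le M<\bar m\,,\qquad0\le t\le T\,.
\end{equation}
They also show that $\|u\|_1$ is absolutely continuous with
\begin{equation}\label{mass}
\frac{\rd}{\rd t}\|u\|_1=V\la\tau,u\ra-\la y\mu+g,u\ra\,.
\end{equation}
Thus $V$ is continuous and lies between positive constants on $[0,T]$, and we may use $s:=\int_0^tV\,\rd t'$ as a new time variable. (A rescaling of time was used for the prion equation without joining in \cite{G}.) Keeping the names of the unknowns, we obtain the semilinear system
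\begin{equation}\label{semi}
\begin{split}
\dot v&=a\big(\lambda-\gamma v+\la g,u\ra\big)-\la\tau,u\ra\,,\\
\dot u+Au&=aG[u]\,,\qquad\text{where }\ a:=\frac{1+\nu\|u\|_1}{v}\,.
\end{split}
\end{equation}
The original time is recovered as $t=\int_0^sa\,\rd s'$.

\begin{lemma}\label{Lbasic}
Each weak solution on $[0,T]$ satisfies $u\in C([0,T],X_1)$. If $\beta/y$ is bounded, or if
\begin{equation}\label{nochip}
\essliminf_{y\to\infty}\int_{y_0}^{y/2}\kappa(z,y)\,\rd z>0\,,
\end{equation}
then $\beta u\in L_1((0,T)\times Y)$, and \eqref{weak} holds for all $\vp\in W^1_\infty(Y)$.
\end{lemma}

\begin{proof}
By \eqref{mild}, $u$ is continuous in $L_1(y_0,R)$ for each $R$. As $u\ge0$ and $\|u\|_1$ is continuous, $u$ is continuous in $X_1$. Next, take $\vp=(1-y/R)_+$ in \eqref{weak}. Since $\vp$ is non-increasing,
$$
-D\vp(y)\ge2\beta(y)\int_{y_0}^{y/2}\vp(z)\kappa(z,y)\,\rd z\,,\qquad y>2y_0\,.
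$$
All other contributions to \eqref{weak} are bounded independently of $R$. Hence \eqref{nochip} and Fatou's lemma give $\beta u\in L_1$, which is obvious if $\beta/y$ is bounded. Finally, a given $\vp\in W^1_\infty(Y)$ is approximated by $\vp\,(1-y/R)_+$, and dominated convergence applies.
\end{proof}

Condition \cite[(2.16)]{LW1} implies \eqref{nochip}. Under that condition our solutions thus have all the properties listed in \cite[Definition~2.2]{LW1}, except possibly $v\in C^1$. This last property holds if $g/y$ is bounded. It cannot be required in general: if $\la g,u^0\ra=\infty$, then $v'$ is unbounded near $t=0$ by Fatou's lemma.

We shall often use test functions $\vp(y)=yh(y)$ with $h\ge0$ non-decreasing on $(0,\infty)$. For these,
\begin{equation}\label{tildeh}
\tilde\vp(y,z)=y\big(h(y+z)-h(y)\big)+z\big(h(y+z)-h(z)\big)\ge0\,,
\end{equation}
and, by \eqref{kappa},
\begin{equation}\label{Dh}
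\begin{split}
D\vp(y)&=h(y)g(y)+2\beta(y)\int_{y_0}^yz\big(h(y)-h(z)\big)\kappa(z,y)\,\rd z\\
&\ge2yb(y)\big(h(y)-h(y/2)\big)\ge0\,.
\end{split}
\end{equation}

\subsection{Approximation by Bounded Kernels}

Put $\eta_n:=\mathbf1_{[y+z\le n]}\eta$ and $u_n^0:=\mathbf1_{[y\le n]}u^0$, and let $Q_n$ and $G_n$ be the corresponding operators.

\begin{lemma}\label{Lapprox}
Problem \eqref{eqv}-\eqref{data} with $(\eta_n,u_n^0)$ in place of $(\eta,u^0)$ has a weak solution $(v_n,u_n)$ on $[0,n]$ such that the supports of $u_n(t)$, $t\in[0,n]$, lie in a bounded set.
\end{lemma}

\begin{proof}
Replace $\mu$ and $\beta$ by zero for $y>n\exp(\tau_*nM_n)$. The right-hand side of \eqref{semi} is then Lipschitz continuous on subsets of $(0,\infty)\times X_1$ on which $v$, $1/v$, and $\|u\|_1$ are bounded. Picard iteration gives a local mild solution. If we add $cu$ with $c$ large to both sides of the second equation, the iteration preserves the properties $u(s)\ge0$ and $\mathrm{supp}\,u(s)\subset[y_0,ne^{\tau_*s}]$. Since $G_n[u]$ is continuous in $X_1$, we may test with $y$. In the variable $t$ we thus have a weak solution, and \eqref{apriori} allows us to continue it up to $t=n$. Up to that time $s\le nM_n$, so $\mu$ and $\beta$ were not changed on the support of $u$.
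\end{proof}

For the rest of this section we suppose one of (H1)-(H4), fix $T>0$, and consider $n>T$. The bounds \eqref{apriori} hold for all $(v_n,u_n)$. Positive constants $c,c_0,\dots$ may depend on $T$ but not on $n$. For every locally Lipschitz function $\vp$ on $[y_0,\infty)$, the function $\la\vp,u_n\ra$ is of class $C^1$ with
\begin{equation}\label{moment}
\frac{\rd}{\rd t}\la\vp,u_n\ra+\la\mu\vp+D\vp,u_n\ra=V_n\la\tau\vp',u_n\ra+\la\vp,Q_n[u_n,u_n]\ra\,.
\end{equation}

\subsection{A Superlinear Moment}

In this subsection $\theta>1$ and $\xi:=\theta-1$. Each of (H2)-(H4) implies $b_\infty>0$. By H\"older's inequality,
\begin{equation}\label{holder}
\|u_n\|_k^{1+\xi/(k-1)}\le M^{\xi/(k-1)}\|u_n\|_{k+\xi}\,,\qquad k>1\,.
\end{equation}

\begin{proposition}\label{Pkey}
For each sufficiently small $\sigma>0$ there is $c>0$ such that
$$
\|u_n(t)\|_{1+\sigma/2}\le c\,\big(1+\min\{t^{-\sigma/\xi},\|u^0\|_{1+\sigma}\}\big)\,,\qquad0<t\le T<n\,,
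$$
where $\|u^0\|_{1+\sigma}=\infty$ is allowed.
\end{proposition}

Case (H2) rests on the following inequality for sequences, in which $M$ need not be small. We put $x_j:=2^{j/2}$ for $j\in\Z$.

\begin{lemma}\label{Lseq}
Given $M,\sigma,\omega,\ve>0$, there is $p>0$ with the following property. If $(m_j)_{j\in\Z}$ is a finitely supported non-negative sequence with sum at most $M$, and $U_j:=\sum_{i\ge j}m_i$, then
$$
\sum_{i,j}2^{-\sigma|i-j|/2}\,x_j^\omega\,e^{pU_j}\min\{m_j,1/p\}\,m_i\le\ve\sum_jx_j^\omega e^{pU_j}m_j\,.
$$
\end{lemma}

\begin{proof}
Choose $\ell\in\N$ with $M2^{-\sigma\ell/2}\le\ve/2$, and then $\delta>0$ with $\delta(2\ell+1)^22^{\omega\ell/2}\le\ve/2$. Define
$$
\Gamma_0:=\frac M\delta\,,\qquad\Gamma_l:=\frac M\delta\exp(\Gamma_0+\dots+\Gamma_{l-1})\quad(l\ge1)\,,\qquad p:=\frac{1+\Gamma_\ell}\delta\,.
$$
Write $E_j:=e^{pU_j}m_j$ and $\Sigma:=\sum_jx_j^\omega E_j$. The pairs with $|i-j|>\ell$ contribute at most $\ve\Sigma/2$. We claim that
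\begin{equation}\label{claim}
e^{pU_j}\min\{m_j,1/p\}\,m_i\le\delta\max_{|k-j|\le\ell}E_k\,,\qquad|i-j|\le\ell\,.
\end{equation}
If $i\le j$, then $U_j\le U_i$, and the left-hand side is at most $E_i/p\le\delta E_i$. Let $i>j$ and suppose that \eqref{claim} fails. Comparison with $E_j$ shows that $m_i>\delta$. On the other hand, the left-hand side is at most $Me^{pU_j}/p$, so comparison with $E_k$ gives
$$
pm_k<\frac M\delta\,e^{p(U_j-U_k)}=\frac M\delta\exp(pm_j+\dots+pm_{k-1})\,,\qquad j\le k\le i\,.
$$
By induction, $pm_k\le\Gamma_{k-j}$ for these $k$. Hence $m_i\le\Gamma_\ell/p<\delta$, a contradiction. This proves \eqref{claim}. As $x_j^\omega\le2^{\omega\ell/2}x_k^\omega$ for $|k-j|\le\ell$, the pairs with $|i-j|\le\ell$ contribute at most $\delta(2\ell+1)^22^{\omega\ell/2}\Sigma\le\ve\Sigma/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pkey}]
We write $u$ for $u_n$, extended by zero to $(0,y_0]$. In each case we construct a Lipschitz function $Z\ge0$ on $[0,T]$ such that
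\begin{equation}\label{Z1}
Z\le c\|u\|_{1+\sigma}\,,\qquad\|u\|_{1+\sigma/2}\le c(1+Z)\,,
\end{equation}
and, almost everywhere,
\begin{equation}\label{Z2}
Z'\le c(1+Z)-c_0Z^{1+\xi/\sigma}\,.
\end{equation}
Comparison with large constants and with $c(1+t^{-\sigma/\xi})$ then gives the assertion.

\medskip
\noindent\emph{Case} (H2). Let $0<\sigma\le(1-\rho)/2$, and note that $\sigma<\alpha$ because $\theta>1$. Let $Z(t)$ be the functional \eqref{Zfun} of $u(t)$, with $p$ to be chosen. As $0\le U\le M$,
$$
\|u\|_{1+\sigma}\le\sigma Z\le e^{pM}\|u\|_{1+\sigma}\,,
$$
which gives \eqref{Z1}. Put
$$
h_t(y):=\int_0^ye^{pU(t,x)}x^{\sigma-1}\,\rd x\,,\qquad\vp_t(y):=yh_t(y)\,,
$$
so that $0\le\vp_t'(y)\le(1+1/\sigma)e^{pM}y^\sigma$. Convexity of the exponential function and Fubini's theorem give
$$
Z(t)-Z(t')\le\la\vp_t,u(t)-u(t')\ra\,,\qquad t,t'\in[0,T]\,.
$$
By \eqref{moment}, $Z$ is therefore Lipschitz continuous. Letting $t'\nearrow t$ we obtain, for almost all $t$,
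\begin{equation}\label{Z3}
Z'\le c(p)Z+\la\vp_t,Q_n[u,u]\ra-\la D\vp_t,u\ra\,.
\end{equation}

Fix such a $t$ and omit it from the notation. Since $U$ is non-increasing,
$$
h(y+z)-h(y)\le e^{pU(y)}\,\frac{(y+z)^\sigma-y^\sigma}\sigma\,.
$$
The numerator is at most $y^{\sigma-1}z$, and also at most $z^\sigma$. Hence \eqref{eta} implies
$$
\frac{(y+z)^\sigma-y^\sigma}z\,\eta(y,z)\le2Ky^{\xi+\sigma}\cdot
\begin{cases}(z/y)^\alpha\,,&z\le y\,,\\ (y/z)^{1-\rho-\sigma}\,,&z>y\,.\end{cases}
$$
Both exponents are at least $\sigma$; this is where $\rho<1$ is used. By \eqref{tildeh} and symmetry,
$$
\la\vp,Q_n[u,u]\ra\le\frac{4K}\sigma\int_Y\int_Ye^{pU(y)}y^{\xi+\sigma}\min\Big\{\frac yz,\frac zy\Big\}^\sigma yu(y)\,zu(z)\,\rd z\,\rd y\,.
$$
Let $I_j:=(x_j,x_{j+1}]$ and $m_j:=\int_{I_j}yu\,\rd y$, so that $U(x_j)=U_j$. Since $U'(y)=-yu(y)$,
$$
\int_{I_j}e^{pU(y)}yu(y)\,\rd y=e^{pU_j}\,\frac{1-e^{-pm_j}}p\le e^{pU_j}\min\{m_j,1/p\}\,.
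$$
Consequently, with $c_1$ independent of $p$,
\begin{equation}\label{join}
\la\vp,Q_n[u,u]\ra\le c_1\sum_{i,j}2^{-\sigma|i-j|/2}x_j^{\xi+\sigma}e^{pU_j}\min\{m_j,1/p\}\,m_i\,.
\end{equation}

We turn to splitting. For $y\in I_j$ we have $(x_{j-1},x_j)\subset(y/2,y)$, and so
$$
h(y)-h(y/2)\ge e^{pU_j}\,\frac{x_j^\sigma-x_{j-1}^\sigma}\sigma\,.
$$
As $b_\infty>0$, there is $J$ such that $b(y)/y^\xi$ is bounded away from zero for almost all $y>x_J$. Thus \eqref{Dh} gives, with $c_2>0$ independent of $p$,
\begin{equation}\label{split}
\la D\vp,u\ra\ge c_2\sum_{j\ge J}x_j^{\xi+\sigma}e^{pU_j}m_j\ge c_2\sum_jx_j^{\xi+\sigma}e^{pU_j}m_j-c(p)\,.
\end{equation}
We now take $p$ from Lemma~\ref{Lseq} with $\omega=\xi+\sigma$ and $\ve=c_2/(2c_1)$. It depends neither on $n$ nor on $t$. From \eqref{Z3}-\eqref{split} and $e^{pU_j}\ge1$ we get $Z'\le c(1+Z)-c_3\|u\|_{1+\sigma+\xi}$. By \eqref{holder} this implies \eqref{Z2}.

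\medskip
\noindent\emph{Case} (H3). Here $\xi=\alpha$. We take $\vp(y)=y^{1+\sigma}$ and $Z=\|u\|_{1+\sigma}$. For $z\le y$, \eqref{tildeh} and $\ln(1+x)\le x^\alpha/\alpha$ give
$$
\tilde\vp(y,z)\le\sigma zy^\sigma\Big(1+2^\sigma\ln\Big(1+\frac yz\Big)\Big)\le\frac{\sigma(1+2^\sigma)}\alpha\,z^{1-\alpha}y^{\sigma+\alpha}\,.
$$
Since $\eta(y,z)\le2Kyz^\alpha$ there,
$$
\la\vp,Q_n[u,u]\ra\le4\sigma(1+2^\sigma)\frac{KM}\alpha\|u\|_{1+\sigma+\alpha}\,.
$$
By \eqref{apriori} we have $\alpha b_\infty>6KM$, so \eqref{Dh} yields
$$
\la D\vp,u\ra\ge12(1-2^{-\sigma})\frac{KM}\alpha\|u\|_{1+\sigma+\alpha}-c\,.
$$
As $12\ln2>8$, the second coefficient exceeds the first for small $\sigma$. Now \eqref{Z2} follows from \eqref{moment} and \eqref{holder}.

\medskip
\noindent\emph{Case} (H4). Here $\xi=1$. As in \cite{TV,Van} we use a maximum principle for a transform of $u$, but a differential inequality at the maximum point will suffice. By (H4) and \eqref{apriori} we can choose $\beta_0>0$, $\delta\in(0,1)$, and $R>1$ such that $\beta_0(1-\delta)>2KM$ and, for almost all $y\in Y$,
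$$
\beta(y)\ge\beta_0y-c\,,\qquad2\int_0^{y/R}\kappa(z,y)\,\rd z\le\delta\,.
$$
Let $\sigma\in(0,1)$ be so small that
\begin{equation}\label{gap}
c_4:=\beta_0(1-\delta)(1-R\sigma)-2KM\,\frac{1+\sigma}{1-\sigma}>0\,.
\end{equation}
Define
$$
P(t,x):=\la(y-x)_+,u(t)\ra\,,\qquad Z(t):=\max_{x>0}x^\sigma P(t,x)\,.
$$
Then $Z\le\|u\|_{1+\sigma}$ and $P\le\min\{M,Zx^{-\sigma}\}$. Since $\|u\|_{1+\sigma/2}$ is a constant multiple of $\int_0^\infty x^{\sigma/2-1}P\,\rd x$, we have \eqref{Z1}. The function $P$ is $C^1$ with bounded derivatives and vanishes for large $x$. Thus $Z$ is Lipschitz continuous, and $Z'(t)=x^\sigma\partial_tP(t,x)$ at each $t\in(0,T)$ where $Z$ is differentiable, with $x$ any maximum point.

Fix such $t$ and $x$. We may assume $Z(t)>0$, and we write $P=P(t,x)$. Maximality gives
\begin{equation}\label{touch}
x\int_x^\infty u\,\rd y=\sigma P\,,\qquad P(t,x')\le(x/x')^\sigma P\quad\text{for }x'>0\,.
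\end{equation}
We use \eqref{moment} with $\vp(y)=(y-x)_+=y-\min\{y,x\}$. The transport term is at most $c\int_x^\infty yu\,\rd y=c(1+\sigma)P$. For the joining term we note that
$$
0\le\tilde\vp(y,z)\le\frac{\min\{y,x\}\min\{z,x\}}x\le\min\{y,x\}
$$
and
$$
y\min\{y,x\}=2\int_0^x(y-x')_+\,\rd x'-x(y-x)_+\,.
$$
With $\eta\le2Kyz$ and \eqref{touch} we get
$$
\la\vp,Q_n[u,u]\ra\le2KM\la y\min\{y,x\},u\ra\le2KM\,\frac{1+\sigma}{1-\sigma}\,xP\,.
$$
Finally, $D\vp\ge\beta d$, where
$$
d(y):=2\int_0^y\min\{z,x\}\kappa(z,y)\,\rd z-\min\{y,x\}\,.
$$
By \eqref{kappa} we have $0\le d\le x\mathbf1_{[y>x]}$, and $d(y)\ge(1-\delta)x$ for $y\ge Rx$. Moreover, $\int_{Rx}^\infty yu\,\rd y\ge P-Rx\int_x^\infty u\,\rd y=(1-R\sigma)P$. Hence
$$
\la D\vp,u\ra\ge\beta_0(1-\delta)(1-R\sigma)\,xP-cP\,.
$$
Altogether, $Z'\le(c-c_4x)Z$ by \eqref{gap}. Since $Z\le Mx^\sigma$, this implies \eqref{Z2}.
\end{proof}

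The estimates in case (H2) use neither $y_0>0$ nor degradation. Gelation is prevented by the interplay of joining and splitting alone.

\subsection{Higher Moments and Tails}

For $0\le\ve<T$ and $R>y_0$ put
\begin{gather*}
\mathcal N_{n,\ve}(\vp):=\sup_{\ve\le t\le T}\la\vp,u_n(t)\ra+\int_\ve^T\la\mu\vp+D\vp,u_n\ra\,\rd t\,,\\
\vp_R(y):=y\min\{y/R,1\}\,.
\end{gather*}

\begin{lemma}\label{Lmom}
{\rm(a)} Let $\theta\le1$ and $\vp=yh$, where $h>0$ is locally Lipschitz on $(0,\infty)$ with $0\le yh'\le kh$. Then $\mathcal N_{n,0}(\vp)\le c(k)\la\vp,u^0\ra$.

{\rm(b)} Let $\theta>1$ and $k>1$. Then $\sup_n\mathcal N_{n,\ve}(y^k)<\infty$ for $\ve>0$. The same holds for $\ve=0$ if $u^0\in X_k$.

{\rm(c)} In all cases, $\lim_{R\to\infty}\sup_n\mathcal N_{n,\ve}(\vp_R)=0$ for $\ve>0$.
\end{lemma}

\begin{proof}
For $\vp$ as in (a) and $z\le y$ we have
$$
\tilde\vp(y,z)\le\big((1+z/y)^{k+1}-1\big)\vp(y)\le2^{k+1}\frac zy\,\vp(y)\,.
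$$
For any $\theta$, the right-hand side of \eqref{moment} is therefore at most
\begin{equation}\label{rhs}
c(k)\la\vp,u_n\ra+c(k)\int_Y\int_{y_0}^y\vp(y)\,y^{\rho-1}z^{1+\alpha}u_n(y)u_n(z)\,\rd z\,\rd y\,.
\end{equation}
If $\theta\le1$, then $y^{\rho-1}z^\alpha\le y_0^{\theta-1}$, and Gronwall's lemma gives (a).

For (b), let $\vp=y^k$ and take $\sigma\le\min\{\alpha,k-1\}$ as in Proposition~\ref{Pkey}. Then $\|u_n\|_{1+\sigma/2}$ is bounded on $[\ve/2,T]$, uniformly in $n$. In \eqref{rhs} we use $y^{\rho-1}z^{1+\alpha}\le y^{\xi-\sigma/2}z^{1+\sigma/2}$. Moreover, $D\vp\ge2c_0y^{k+\xi}-cy^k$ by \eqref{Dh}. On $[\ve/2,T]$ we find
\begin{align*}
\frac{\rd}{\rd t}\|u_n\|_k+\frac12\la\mu\vp+D\vp,u_n\ra
&\le c\|u_n\|_k+c\|u_n\|_{k+\xi-\sigma/2}-c_0\|u_n\|_{k+\xi}\\
&\le c-\frac{c_0}2\|u_n\|_{k+\xi}\,,
\end{align*}
where the lower moments were absorbed using $\|u_n\|_1\le M$. By \eqref{holder} and comparison, $\|u_n\|_k$ is uniformly bounded on $[\ve,T]$. Integration then gives (b).

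If $\theta\le1$, then (c) follows from (a), since $\la\vp_R,u^0\ra\to0$. If $\theta>1$, it follows from (b). Indeed, \eqref{Dh} with $h=(y/R-1)_+$ shows that $\mathcal N_{n,\ve}(\vp_R)\le\mathcal N_{n,\ve}(y^2)/R$.
\end{proof}

Part (c) controls the contribution of large polymers to all terms of the equations, because \eqref{Dh} gives
\begin{equation}\label{tails}
\vp_R(y)=y\,,\qquad D\vp_R(y)\ge g(y)+\beta(y)\int_{y_0}^{R/2}z\kappa(z,y)\,\rd z\,,\qquad y\ge R>2y_0\,.
\end{equation}
Near $t=0$ we use the following substitute.

\begin{lemma}\label{Linit}
We have $\displaystyle\lim_{t\to0}\limsup_{n\to\infty}\big(|v_n(t)-v^0|+\|u_n(t)-u^0\|_1\big)=0$.
\end{lemma}

\begin{proof}
On $(y_0,R)$ we have $G_n[u_n]\ge-c(R)u_n$. By Lemma~\ref{Ltrans}(b),
$$
u_n(t)\ge e^{-c(R)t}\,\W(s_n(t))u^0\quad\text{on }(y_0,R)\,,\qquad n\ge R\,,
$$
where $s_n(t):=\int_0^tV_n\,\rd t'\le M_Tt$. Since $\W$ is strongly continuous and $R$ is arbitrary, $\limsup_n\|(u^0-u_n(t))_+\|_1\to0$ as $t\to0$. By \eqref{mass},
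\begin{align*}
\|u_n(t)-u^0\|_1&=\|u_n(t)\|_1-\|u^0\|_1+2\|(u^0-u_n(t))_+\|_1\\
&\le ct+2\|(u^0-u_n(t))_+\|_1\,.
\end{align*}
Finally, $v^0e^{-ct}\le v_n(t)\le v^0+\lambda t+\|u^0\|_1-\|u_n(t)\|_1$.
\end{proof}

\subsection{Compactness}

We now show that the part of $u_n$ which might concentrate carries no mass in the limit. The choice of truncation levels below is the standard subsequence splitting device, which goes back to \cite{KP}.

\begin{proposition}\label{Pcomp}
For $0<\ve_0<T$, the set $\{u_n(t)\,;\,n>T,\ \ve_0\le t\le T\}$ is relatively weakly compact in $X_1$.
\end{proposition}

\begin{proof}
The set is tight by Lemma~\ref{Lmom}(c), and each $u_n([0,T])$ is compact. By the Dunford-Pettis theorem it suffices to show that
$$
\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\sup_{\ve_0\le t\le T}\|(u_n(t)-\Lambda/\tau)_+\|_1=0\,.
$$
Suppose not. Along a subsequence there are then integers $\Lambda_n\to\infty$ such that $w_n:=(u_n-\Lambda_n/\tau)_+$ satisfies
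\begin{equation}\label{contra}
\inf_n\sup_{\ve_0\le t\le T}\|w_n(t)\|_1>0\,.
\end{equation}
This remains true if $\Lambda_n$ is decreased. Let $e_n(j):=\int_0^T\|\min\{u_n,j/\tau\}\|_1\,\rd t$. Passing to a further subsequence, we have $e_n(j)\to e(j)$ for each $j\in\N$, and $e(j)$ increases to a finite limit $e_\infty$. We let $\Lambda_n\to\infty$ so slowly that $e_n(\Lambda_n)\to e_\infty$. For $f_n:=u_n-w_n$ and $r_{n,j}:=(f_n-j/\tau)_+$ this gives
\begin{equation}\label{rem}
f_n\le\frac j\tau+r_{n,j}\,,\qquad\lim_{j\to\infty}\lim_{n\to\infty}\int_0^T\|r_{n,j}\|_1\,\rd t=\lim_{j\to\infty}\big(e_\infty-e(j)\big)=0\,.
\end{equation}
The set $\Omega_n:=[w_n>0]\subset(0,T)\times Y$ has measure at most $\tau_*MT/\Lambda_n$. Writing $u_n=w_n+f_n$ in the gain terms and using $u_n\ge w_n$ in the loss terms, we find
\begin{equation}\label{wn}
\mathbf1_{\Omega_n}G_n[u_n]\le G_n[w_n]+F_n\,,\qquad F_n:=\mathbf1_{\Omega_n}\big(L^+[f_n]+2Q^+[f_n,u_n]\big)\,.
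\end{equation}

We claim that $F_n\to0$ in $L_1((\ve,T)\times(y_0,R))$ for all $\ve>0$ and $R>y_0$. Let $S>2R$. By \eqref{tails}, the norm of $L^+[\mathbf1_{[y>S]}f_n]$ in this space is at most $c\,\mathcal N_{n,\ve}(\vp_S)$. The norms of $L^+[\mathbf1_{[y\le S]}r_{n,j}]$ and $Q^+[r_{n,j},u_n]$ are at most $c(S)\int_0^T\|r_{n,j}\|_1\,\rd t$. Finally, $L^+[\mathbf1_{[y\le S]}j/\tau]$ is a fixed integrable function, and $Q^+[j/\tau,u_n]\le c(R)j$ on $(y_0,R)$. The contributions of these last two terms tend to zero because $|\Omega_n|\to0$. Letting $n$, $j$, and $S$ tend to infinity, in this order, proves the claim by \eqref{rem} and Lemma~\ref{Lmom}(c).

We test the equation for $w_n$ from Lemma~\ref{Ltrans}(a) with $\chi:=y-\vp_R=y(1-y/R)_+$. This function satisfies
$$
\tau\chi'\le\tau_*\chi\,,\qquad\tilde\chi\le0\,,\qquad-D\chi=D\vp_R-g\le D\vp_R\,.
$$
Hence \eqref{wn} and Gronwall's lemma give
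$$
\limsup_n\sup_{\ve\le t\le T}\la\chi,w_n(t)\ra\le c\limsup_n\big(\|w_n(\ve)\|_1+\mathcal N_{n,\ve}(\vp_R)\big)
$$
with $c$ independent of $R$ and $\ve$. Now $\|w_n\|_1\le\la\chi,w_n\ra+\la\vp_R,u_n\ra$ and $w_n(\ve)\le|u_n(\ve)-u^0|+(u^0-\Lambda_n/\tau)_+$. Letting $R\to\infty$ we get, for $0<\ve\le\ve_0$,
$$
\limsup_n\sup_{\ve_0\le t\le T}\|w_n(t)\|_1\le c\limsup_n\|u_n(\ve)-u^0\|_1\,.
$$
By Lemma~\ref{Linit} the right-hand side tends to zero with $\ve$. This contradicts \eqref{contra}.
\end{proof}

\subsection{Passage to the Limit}

Let $\vp$ be as in Definition~\ref{D1} and $0<\ve<T$. Consider the three functions
\begin{equation}\label{three}
\la y\mu,u_n\ra\,,\qquad\la g,u_n\ra\,,\qquad\la\vp,L^+[u_n]\ra\,.
\end{equation}
The contribution of $\mathbf1_{[y\le R]}u_n$ to each of them is bounded on $[0,T]$, uniformly in $n$. By \eqref{tails} and Lemma~\ref{Lmom}(c), the contribution of $\mathbf1_{[y>R]}u_n$ tends to zero in $L_1(\ve,T)$ as $R\to\infty$, uniformly in $n$. All other terms in \eqref{eqv}, \eqref{weak}, and \eqref{balance} are uniformly bounded on $[0,T]$. Hence $v_n$ and $\la\vp,u_n\ra$ are equicontinuous on $[\ve,T]$.

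We apply the Arzel\`a-Ascoli theorem to a countable family of test functions separating the points of $X_1$. With Proposition~\ref{Pcomp} and a diagonal argument we obtain a subsequence such that
$$
v_n(t)\to v(t)\,,\qquad u_n(t)\rightharpoonup u(t)\ \text{ in }X_1\,,\qquad\text{for every }t>0\,.
$$
Here $v$ is continuous, and $u\ge0$ is weakly measurable, hence measurable. It follows that $\|u_n(t)\|_1\to\|u(t)\|_1$ and $V_n(t)\to V(t)$. The products $u_n(t,y)u_n(t,z)$ are uniformly integrable and tight, so they converge weakly to $u(t,y)u(t,z)$ in $L_1(Y^2,yz\,\rd y\,\rd z)$. As $\eta/(yz)$ is bounded and $\eta_n=\eta$ for $y+z\le n$, the joining term converges for each $t>0$. The time integrals of \eqref{three} over $[\ve,t]$ converge by the tail estimates above, which $u$ inherits by Fatou's lemma. Thus $(v,u)$ satisfies the integrated forms of \eqref{eqv}, \eqref{weak}, and \eqref{balance} on each interval $[\ve,t]$.

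By Lemma~\ref{Linit} and weak lower semicontinuity, $(v,u)(\ve)\to(v^0,u^0)$ in $\R\times X_1$ as $\ve\to0$. Each of the three identities contains only one term that may be unbounded near $t=0$, namely the corresponding one in \eqref{three}. This term is non-negative if $\vp\ge0$. Monotone convergence therefore gives Definition~\ref{D1}(i), and we may let $\ve\to0$. Hence $(v,u)$ is a global weak solution, and $u\in C(\R^+,X_1)$ by Lemma~\ref{Lbasic}. The remaining assertions follow from Lemma~\ref{Lmom}(a),(b) by lower semicontinuity, since $D(y^k)\ge2(1-2^{1-k})y^kb$. This proves Theorem~\ref{Tweak}.

\section{Proof of Theorem~\ref{Tclass}}

We work with \eqref{semi}. In this form all solutions share the same characteristics, which is why no derivatives of the rates are needed.

\subsection{Uniqueness}

We estimate only one sign of the difference of two solutions and recover the other from the balance law. A one-sided comparison combined with mass conservation was used for Smoluchowski's equation by Norris \cite{N}.

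Let $(\hat v,\hat u)$ be a solution as in (a), and let $(v,u)$ be any global weak solution with the same initial values. Fix $T>0$. We write each solution in its own time variable, and let $S$ be the smaller of the two values corresponding to $t=T$. On $[0,S]$ put
$$
E:=u-\hat u\,,\qquad w:=(\hat u-u)_+\le\hat u\,,\qquad\Delta:=|v-\hat v|+\|E\|_1\,,
$$
and
$$
g_1:=y\mu+g\,,\qquad\Psi:=1+\la y(\mu+\beta)+y^{1+\rho},\hat u\ra\in L_1(0,S)\,.
$$
Then $|a-\hat a|\le c\Delta$ by \eqref{apriori}, and $\|G[\hat u]\|_1+\la g_1,\hat u\ra\le c\Psi$.

Since $u\ge\hat u-w\ge0$, we have $Q^+[\hat u,\hat u]-Q^+[u,u]\le2Q^+[w,\hat u]$. Where $w>0$, we also have $L[\hat u]-L[u]\le L[w]$ and
$$
uN[u]-\hat uN[\hat u]=-wN[\hat u]+uN[E]\le-wN[\hat u]+\hat uN[|E|]\,.
$$
Therefore,
$$
\mathbf1_{[w>0]}\big(G[\hat u]-G[u]\big)\le H:=L[w]+2Q^+[w,\hat u]-2wN[\hat u]+2\hat uN[|E|]\,,
$$
where we used that $H\ge0$ on $[w=0]$. As $w\le\hat u$, each term of $H$ belongs to $L_1((0,S),X_1)$. Using $\eta(y,z)\le c\,yz^\rho$ we compute
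\begin{align*}
\la y,H\ra&=-\la g_1,w\ra+2\int_Y\int_Yz\,\eta(y,z)\,(w+|E|)(y)\,\hat u(z)\,\rd z\,\rd y\\
&\le-\la g_1,w\ra+c\Psi\Delta\,.
\end{align*}
The source term for $\hat u-u$ is $a(G[\hat u]-G[u])+(\hat a-a)G[\hat u]$. So Lemma~\ref{Ltrans}(a),(c) gives
$$
\|w(s)\|_1+\int_0^sa\la g_1,w\ra\,\rd s'\le c\int_0^s\Psi\Delta\,\rd s'\,.
$$
In the new time variable, \eqref{mass} reads $\frac{\rd}{\rd s}\|u\|_1=\la\tau,u\ra-a\la g_1,u\ra$. Subtracting the same identity for $\hat u$ we get
$$
\la y,E(s)\ra+\int_0^sa\la g_1,E\ra\,\rd s'\le c\int_0^s\Psi\Delta\,\rd s'\,.
$$
Since $|E|=E+2w$, these two estimates imply
$$
\|E(s)\|_1+\int_0^sa\la g_1,|E|\ra\,\rd s'\le c\int_0^s\Psi\Delta\,\rd s'\,.
$$
The first equation in \eqref{semi} yields
$$
|v(s)-\hat v(s)|\le\int_0^sa\la g,|E|\ra\,\rd s'+c\int_0^s\Psi\Delta\,\rd s'\,.
$$
We add the last two inequalities and use $g\le g_1$. Gronwall's lemma shows that $\Delta=0$ on $[0,S]$. Then $a=\hat a$, so the two changes of time coincide, and the solutions agree for $0\le t\le T$. This proves (a). Together with Theorem~\ref{Tweak} it also proves the first assertion of (b).

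\subsection{Regularity}

We adapt the difference quotient argument for semilinear equations in \cite[Section~6.1]{Pazy} to unbounded reaction terms. Let $u^0$ satisfy the stronger assumptions in (b). By Theorem~\ref{Tweak}, $u$ is locally bounded in $X_{1+\rho+r}$ and continuous in $X_1$. It is also continuous in $X_{1+r}$. If $\rho>0$, this follows by interpolation. If $\rho=0$, then Lemma~\ref{Lmom}(a) with $\vp=y^r\vp_R$ shows that the tails of $u$ in $X_{1+r}$ are small locally uniformly in time, which again gives continuity.

For $j\ge1$ we have
\begin{equation}\label{LQ}
\|L[w]\|_j\le c\|w\|_{j+r}\,,\qquad\|Q[w,f]\|_j\le c\|w\|_{j+\rho}\|f\|_{j+\rho}\,,
\end{equation}
and these bounds hold for the gain and loss terms separately. As $r\ge\rho$, $G[u]$ is continuous in $X_1$ and locally bounded in $X_{1+\rho}$. By \eqref{eqv} and \eqref{mass}, the functions $v$, $\|u\|_1$, and $a$ are of class $C^1$.

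Fix $S$ in the range of the new time variable, and let $j\in\{1,1+\rho\}$. Let $w$ and $f\ge0$ be bounded in $X_{1+\rho+r}$ on $[0,S]$, and suppose that
\begin{equation}\label{lin}
\dot w+Aw=a\big(L[w]+Q[w,f]\big)+F
\end{equation}
with $F\in L_1((0,S),X_j)$. We claim that
\begin{equation}\label{linest}
\sup_{0\le s\le S}\|w(s)\|_j\le c\Big(\|w(0)\|_j+\int_0^S\|F\|_j\,\rd s\Big)\,,
\end{equation}
where $c$ depends on the bound for $f$ but not on $w$. Indeed,
$$
\mathrm{sign}(w)\big(L[w]+Q[w,f]\big)\le L[|w|]+Q^+[|w|,f]-|w|N[f]+fN[|w|]\,.
$$
The right-hand side is bounded in $X_j$. Since $D(y^j)\ge0$, its integral against $y^j$ is at most
$$
\int_Y\int_Y\big((y+z)^j-y^j+z^j\big)\eta(y,z)|w(y)|f(z)\,\rd z\,\rd y\le c\|w\|_j\|f\|_{j+\rho}\,.
$$
Here we used $(y+z)^j-y^j+z^j\le c(y^{j-1}z+z^j)$ and $\eta\le c\,yz^\rho$. Lemma~\ref{Ltrans}(a),(c) and Gronwall's lemma give \eqref{linest}.

For small $\delta>0$ put
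$$
u_\delta:=u(\cdot+\delta)\,,\qquad w_\delta:=\frac{u_\delta-u}\delta\,,\qquad a_\delta:=\frac{a(\cdot+\delta)-a}\delta\,.
$$
Then $w_\delta$ solves \eqref{lin} with $f=u+u_\delta$ and $F=a_\delta G[u_\delta]$. Moreover,
\begin{equation}\label{quot}
w_\delta(s)=\frac{\W(\delta)-1}\delta\,u(s)+\frac1\delta\int_0^\delta\W(\delta-s')\,(aG[u])(s+s')\,\rd s'\,.
\end{equation}
Since $u^0$ belongs to the domain of $A$ in $X_{1+\rho}$, the family $w_\delta(0)$ is bounded in $X_{1+\rho}$ and converges in $X_1$ as $\delta\to0$. By \eqref{linest} with $j=1+\rho$, $w_\delta$ is bounded in $X_{1+\rho}$, uniformly in $s$ and $\delta$.

The function $w_\delta$ also solves \eqref{lin} with $f=2u$ and
$$
F=a_\delta G[u_\delta]+\delta\,aQ[w_\delta,w_\delta]\,.
$$
By \eqref{LQ} this source converges to $\dot aG[u]$ in $C([0,S],X_1)$. Applying \eqref{linest} with $j=1$ to $w_\delta-w_{\delta'}$, we see that $w_\delta$ converges in $C([0,S],X_1)$. Hence $u\in C^1([0,S],X_1)$. Now \eqref{quot} shows that $u(s)$ belongs to the domain of $A$ in $X_1$, and that $Au=aG[u]-\dot u$ is continuous. Returning to the variable $t$ completes the proof of Theorem~\ref{Tclass}.

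\section{Proof of Theorem~\ref{Tgel}}

As in the gelation proofs of \cite{ELMP,EMP}, we test with a concave function. In case (a) we may increase $\zeta$ and change $B$ so that $0<\zeta<\theta-1$. In both cases $q:=1-\zeta$ then lies in $[0,1)$. Let $(v,u)$ be a weak solution on $[0,T]$ with $\|u^0\|_1=m$. The constants below depend only on $v^0$, $m$, $T$, and the rates. Since $\mu$ is bounded and $g\le2y_0\beta\le cy$, \eqref{mass} gives
\begin{equation}\label{masslip}
\big|\|u(t)\|_1-m\big|\le ct\,.
\end{equation}
By Lemma~\ref{Lbasic} we may test with $\vp=\min\{y,S\}^q$ for $S>y_0$. This function satisfies
$$
\tau\vp'\le\tau_*y^q\,,\qquad-D\vp\le\beta\vp\le By\,,\qquad\tilde\vp\le0\,.
$$
We let $S\to\infty$, and use Fatou's lemma and $y^q+z^q-(y+z)^q\ge(1-q)\min\{y,z\}^q$. This gives
\begin{equation}\label{Mq}
\|u(t)\|_q\le\|u^0\|_q+\int_0^t\big(c\|u\|_q+B\|u\|_1-I\big)\,\rd t'\,,
\end{equation}
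where
$$
I:=(1-q)\int_Y\int_Y\min\{y,z\}^q\,\eta(y,z)u(y)u(z)\,\rd z\,\rd y\,.
$$

We claim that there is $\delta\in(0,\min\{1,T\})$ such that the integrand in \eqref{Mq} is at most $-\delta$ whenever $t'\le\delta$ and $\|u(t')\|_q\le\delta$. In case (b) we have $q=1-\alpha$, and the lower bound on $\eta$ gives $I\ge(B/m^*)\|u\|_1^2$. The claim then follows from $m>m^*$ and \eqref{masslip}.

In case (a), put $\omega:=\theta-1-\zeta>0$ and $m_j:=\int_{2^j}^{2^{j+1}}yu\,\rd y$. We keep only the diagonal dyadic blocks in $I$ and apply the Cauchy-Schwarz inequality. For every $J\in\N$ this gives
$$
I\ge c_0\sum_{j\ge J}2^{j\omega}m_j^2\ge c_12^{J\omega}\Big(\sum_{j\ge J}m_j\Big)^2\ge c_12^{J\omega}\big(\|u\|_1-2^{J\zeta}\|u\|_q\big)_+^2\,,
$$
with $c_1$ independent of $J$. The claim follows from \eqref{masslip} if we first choose $J$ with $c_12^{J\omega}m>B$ and then take $\delta$ small.

Now choose $R>y_0$ with $mR^{-\zeta}<\delta^2$, and let $u^0$ vanish on $(y_0,R)$. Then $\|u^0\|_q<\delta^2$. By \eqref{Mq} and the claim, the continuous function $\|u\|_q$ cannot reach the value $\delta$ on $[0,\delta]$. Hence $\|u(\delta)\|_q\le\|u^0\|_q-\delta^2<0$, which is impossible. This proves Theorem~\ref{Tgel}.

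\end{document}
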